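\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Main Theorem A}
\newtheorem*{theoremB}{Main Theorem B}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\cC{\mathcal{C}}\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}\def\cU{\mathcal{U}}\def\cE{\mathcal{E}}
\def\Gr{\mathrm{Gr}}\def\Cl{\mathrm{Cl}}\def\NS{\mathrm{NS}}
\def\adj{\mathrm{adj}}\def\Sym{\mathrm{Sym}}
\def\tF{\widetilde{F}}
\def\HK{hyperK\"ahler}

\title{Even nodal quintics and hyperK\"ahler eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the double cover of the $16$-nodal quintic attached to a line on a cubic fourfold. After blowing up one point, we embed it in the LLSvS eightfold as a component of a section by a plane, so that its involution is induced by the antisymplectic involution. We prove that the blow-up cannot be omitted from this statement. We also show that the analogous double covers of $20$-nodal quartic sections of a quadric are simply connected.
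\end{abstract}

\maketitle

\section{Introduction}

A surface $\Delta$ whose nodes form an even set has a smooth double cover $F\to\Delta$ branched only at the nodes. For a Kummer quartic, $F$ is an abelian surface and the group law accounts for the covering involution $\iota$. In higher degree $F$ is of general type, and one looks for an ambient variety from which $\iota$ is inherited.

Bernardara, Fatighenti, G.~Kapustka, M.~Kapustka, Manivel, Mongardi and Tanturri \cite{BFK} consider such surfaces when $\Delta$ is the discriminant of a conic bundle structure on a Fano fourfold of K3 type. The anti-invariant cohomology $H^2(F)^-$ is then of K3 type, and they raise the following question.

\begin{prob}[\cite{BFK}]\label{prob:main}
Can $F$ be realised as a section of a \HK{} manifold $M$ attached to the fourfold, in such a way that $\iota$ is the restriction of a non-symplectic involution of $M$?
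\end{prob}

Their three main examples are listed in Table~\ref{tab}, where $B$ is the base of the conic bundle. We write $\cO_F(1)$ for the pull-back of $\cO_B(1)$.

\begin{table}[ht]
\caption{The three families, with the labels used in \cite{BFK}.}\label{tab}
\begin{tabular}{llcll}\toprule
label & blow-up of & $B$ & $\Delta$ & $M$\\ \midrule
GM-20 & Gushel--Mukai fourfold & $\PP^3$ & sextic, 40 nodes & double EPW sextic\\
GM-21 & Gushel--Mukai fourfold & $\QQ^3$ & quartic, 20 nodes & double EPW cube\\
C-4 & cubic fourfold & $\PP^3$ & quintic, 16 nodes & see below\\ \bottomrule
\end{tabular}
\end{table}

The first two rows are the content of \cite[Main Theorem A]{BFK}. There $F$ is cut out by a $\PP^3\subset\PP^5$, respectively a $\Gr(2,4)\subset\Gr(3,6)$, and the polarisation of $M$ restricts to $\cO_F(1)$. The third row is left open. In that case $F$ is the surface of lines meeting a general line $\ell$ on a cubic fourfold $X$, studied by Voisin \cite{V1} and Huybrechts \cite{Hu}. To complete their theorem, the authors of \cite[\S7]{BFK} ask whether $\iota$ comes from an eightfold of Lehn, Lehn, Sorger and van Straten (LLSvS).

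This eightfold $Z(X)$ parametrises systems of twisted cubics on $X$ \cite{LLSvS}. It has a polarisation $h$, an antisymplectic involution $\tau$, and a rational map $\rho\colon Z(X)\dashrightarrow\Gr(4,6)$ given by linear span. The \emph{section} of $Z(X)$ by a subvariety $\Sigma\subset\Gr(4,6)$ is the closure of $\rho^{-1}(\Sigma)$. Our first result gives a positive answer in the remaining case, up to the blow-up of a single point.

\begin{theoremA}
Let $X$ be a smooth cubic fourfold containing no plane, $\ell\subset X$ a general line, and $F\to\Delta$ the discriminant double cover. Let $\tF$ be the blow-up of $F$ at any one of the $16$ fixed points of $\iota$, with exceptional curve $E$. There is a closed embedding
\[
f\colon\tF\hookrightarrow Z(X)\qquad\text{such that}\qquad\tau\circ f=f\circ\iota.
\]
Moreover:
\begin{enumerate}
\item $f(\tF)$ is an irreducible component of the section of $Z(X)$ by a special plane $\Gr(1,3)\subset\Gr(4,6)$, and $f^*h=\cO_F(1)\otimes\cO(-E)$;
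\item $f^*$ is an isomorphism of Hodge structures from $H^2(Z(X),\ZZ)_{pr}$ onto $H^2(F,\ZZ)^-_{pr}$, which multiplies the Beauville--Bogomolov form by $2$.
\end{enumerate}
\end{theoremA}

Here the primitive cohomology of $F$ is taken with respect to the Pl\"ucker polarisation of the variety of lines.

The second result says that the blow-up is needed: the literal analogue of \cite[Main Theorem A]{BFK} is false for cubic fourfolds. Let $M$ be a projective \HK{} manifold with an antisymplectic involution. We call a closed embedding $g\colon F\hookrightarrow M$ \emph{admissible} if it is equivariant and the symplectic form does not vanish identically on $F$. The latter condition means that the K3 structure of $H^2(F)^-$ comes from $M$.

\begin{theoremB}
Let $(X,\ell)$ be very general, and suppose that $g\colon F\hookrightarrow M$ is an admissible embedding.
\begin{enumerate}
\item If $M$ is the LLSvS eightfold of any cubic fourfold, with its involution $\tau$, then $g(F)$ is not a component of the section of $M$ by a Schubert variety, and $g^*h\not\simeq\cO_F(1)$.
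\item If $M$ is of any known deformation type, and its transcendental lattice is Hodge isometric to that of $X$ (with the usual change of sign), then no ample line bundle on $M$ restricts to $\cO_F(1)$.
\end{enumerate}
\end{theoremB}

The known types are $K3^{[n]}$, generalised Kummer, OG6 and OG10. We do not exclude admissible embeddings of higher degree which are not sections by Schubert varieties; see Section~\ref{sec:open}.

The last assertion of \cite[Main Theorem A]{BFK} concerns algebraic simple connectedness. The topological statement is known for GM-20 by the Lefschetz theorem, and for C-4 by Ottem's appendix to \cite{Hu}. It is posed as a problem in \cite[\S7]{BFK} for GM-21 and the related family K3-35. We settle this as well.

\begin{theorem}\label{thm:pi1}
The discriminant double covers of general fourfolds of types GM-21 and K3-35 are topologically simply connected, and diffeomorphic to each other.
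\end{theorem}

The map $f$ sends a line to a chain of three lines. Generically it is a restriction of Voisin's rational map from pairs of lines to $Z(X)$ \cite{V2}, whose indeterminacy was studied by Muratore \cite{Mu} and Chen \cite{Ch}. The closest earlier result is due to F.~and L.~Giovenzana \cite[\S3.2]{GG}. They show that the chain formed by $\ell$ and two of the $16$ fixed lines is a fixed point of $\tau$. Such chains are the isolated fixed points of our surface.

\medskip
Section~\ref{sec:gen} collects what we need about twisted cubics. Main Theorems A and B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Theorem~\ref{thm:pi1} in Section~\ref{sec:pi1}. We work over $\CC$.

\section{Generalities on twisted cubics}\label{sec:gen}

\subsection{The LLSvS eightfold}
Let $Y\subset\PP^5$ be a smooth cubic fourfold containing no plane. The Hilbert scheme $M_3$ of generalised twisted cubics on $Y$ is smooth and projective. By \cite[Theorem B]{LLSvS} there are morphisms
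\[
u\colon M_3\longrightarrow Z'\stackrel{\sigma}{\longrightarrow}Z=Z(Y).
\]
The first is a $\PP^2$-bundle, whose fibres we call \emph{systems}. The second is the blow-up of a copy $j(Y)$ of $Y$, with exceptional divisor $D=\PP(T_Y)$. The manifold $Z$ is of $K3^{[4]}$ type \cite{AL}.

A curve $C\in M_3$ spans a three-space $P$, in which it lies on exactly a net of quadrics and on the integral cubic surface $S_P=Y\cap P$. The span defines a morphism $\rho\colon Z'\to\Gr(4,6)$. We use the following facts; for the first two see \cite[\S\S1, 3, 4]{LLSvS} or \cite[\S1]{LLMS}.

\begin{enumerate}
\item[(Z1)] The curves over $D$ are plane cubics with an embedded point $p$. For them $u(C)=j(p)$ and $p\in P\subset T_pY$. Their net consists of the products of the equation of the plane with the linear forms vanishing at $p$.

\item[(Z2)] The other curves are arithmetically Cohen--Macaulay (aCM). Such a curve $C$ is defined by the maximal minors of the first two rows of a $3\times3$ matrix $A$ of linear forms on $P$, with $S_P=\{\det A=0\}$. Sending $\xi\in\PP^2$ to the curve $C_\xi=\{\adj(A)\xi=0\}$ is an isomorphism onto the system of $C$. There is an exact sequence
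\begin{equation}\label{eq:res}
0\to\cO_P(-3)^{\oplus3}\to\cO_P(-2)^{\oplus3}\to I_{C/S_P}\to0.
\end{equation}

\item[(Z3)] Suppose that $S_P$ has at most rational double points. Consider the root system $E_6$ in the Picard group of its minimal resolution, and the subsystem $R_0$ generated by the $(-2)$-curves. The aCM systems on $S_P$ correspond to the orbits of the Weyl group $W(R_0)$ on $E_6\setminus R_0$. A root $\alpha$ gives the curves of class $\alpha+H$, where $H$ is the hyperplane class \cite[Theorem 2.1]{LLSvS}.

\item[(Z4)] The involution $\tau$ is given by linkage through a quadric, and it fixes $j(Y)$ pointwise (\cite{Le}; see \cite[\S3.1]{GG}). It preserves $\rho$ and acts on roots by $\alpha\mapsto-\alpha$.

\item[(Z5)] The universal curve induces a Hodge isometry, up to sign, from $H^4(Y,\ZZ)_{pr}$ onto $u^*H^2(Z,\ZZ)_{pr}\simeq H^2(Z,\ZZ)_{pr}$. The polarisation $h$ has square $2$ and divisibility $2$ \cite{AG}.
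\end{enumerate}

On $Z\setminus j(Y)$ the involution $\tau$ is the transposition of $A$. Indeed, on a smooth cubic surface the curves given by the first two rows and by the first two columns are linked through their common minor. The general case follows by continuity, since $A$ can be chosen locally in families.

The polarisation $h$ extends $\rho^*\cO(1)$ from $Z\setminus j(Y)$. As $\rho$ embeds the fibres of $D\to Y$ linearly, we have
\begin{equation}\label{eq:h}
\sigma^*h=\rho^*\cO(1)\otimes\cO(D).
\end{equation}
The Pl\"ucker coordinates are therefore sections of $h$ which vanish on $j(Y)$ and generate its conormal bundle. Their base scheme is exactly $j(Y)$.

\subsection{Linear subspaces of the Grassmannian}
The three-spaces parametrised by a linear subspace of $\Gr(4,6)$ either lie in a common hyperplane or contain a common plane. The first situation is that of the Lagrangian subvarieties of Shinder and Soldatenkov \cite{SS}. We need to allow singular hyperplane sections.

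\begin{lemma}\label{lem:iso}
Let $V\subset Z$ be a smooth irreducible subvariety, not contained in $j(Y)$. If the three-spaces in $\rho(V\setminus j(Y))$ lie in a fixed hyperplane $H$, then $V$ is isotropic.
\end{lemma}

\begin{proof}
Choose a smooth projective variety $V'$ and a morphism $V'\to M_3$ whose composition with $u$ has image $V$. By (Z5), the pull-back of the symplectic form to $V'$ is the image of a class $\eta\in H^{3,1}(Y)$ under the corresponding family of curves.

These curves lie in $Y\cap H$, which has finitely many singular points. So the correspondence factors through a resolution $Y'$ of $Y\cap H$. The cubic threefold $Y\cap H$ is smooth, or has a double point, or is a cone over a smooth cubic surface. In all cases it is unirational. Hence $h^{3,1}(Y')=h^{0,2}(Y')=0$, and $\eta$ pulls back to zero.
\end{proof}

For a plane $\Pi\subset\PP^5$, let $\Lambda_\Pi\simeq\Gr(1,3)$ be the plane of three-spaces containing $\Pi$.

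\begin{lemma}\label{lem:plane}
Let $\Gamma=Y\cap\Pi$, and let $P\in\Lambda_\Pi$ be general.
\begin{enumerate}
\item[(a)] If $\Gamma$ is reduced, then $S_P$ is smooth.
\item[(b)] If $\Gamma=2\ell_0+\ell$ with $\ell\ne\ell_0$, then the singularities of $S_P$ are two nodes on $\ell_0\setminus\ell$. Among its aCM systems, $12$ are Cartier, $16$ fail to be Cartier at exactly one node, and $6$ fail to be Cartier at both.
\item[(c)] If $\Gamma=3\ell_0$, then the singularities of $S_P$ are two $A_2$ points, and $S_P$ has $12$ aCM systems.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini, $S_P$ is smooth outside $\Gamma$. It is singular at $p\in\Gamma$ exactly when $P\subset T_pY$, and then $p$ is singular on $\Gamma$. This proves (a).

In the other cases write $\Pi=\{y_1=y_2=y_3=0\}$, and write the equation of $Y$ as $sa^2+\sum y_iQ_i$, where $a$ defines $\ell_0$ in $\Pi$. Since $Y$ is smooth, the quadrics $Q_i$ have no common zero on $\ell_0$. Parametrise $P$ by $y_i=\lambda_ir_0$. The equation of $S_P$ is $sa^2+r_0Q$ with $Q=\sum\lambda_iQ_i$, and its singular points are the zeros of $Q$ on $\ell_0$. For general $\lambda$ there are two of them, not on $\ell$ in case (b). At each one $a,r_0,Q$ are local coordinates, which gives the stated singularities.

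We count the systems by (Z3). Fix two orthogonal roots of $E_6$. Apart from them and their opposites, $12$ roots are orthogonal to both, $32$ to exactly one, and $24$ to neither. The corresponding orbits have sizes $1$, $2$ and $4$. A system is Cartier at a node exactly when its root has even product with the $(-2)$-curve. This gives (b). The roots outside a subsystem $2A_2$ form six orbits of size $1$ and six of size $9$, which gives (c).
\end{proof}

\section{16-nodal quintics and LLSvS eightfolds}\label{sec:A}

\subsection{The surface of lines near a fixed point}
Let $X$ and $\ell$ be as in Main Theorem A. We recall the following from \cite[\S3]{V1} and \cite[Theorem 0.1 and \S2.1]{Hu}.

The surface $F$ is a smooth irreducible subvariety of the variety of lines of $X$. A point $t\in F$ gives a line $\ell_t$ and a plane $\Pi_t\supset\ell$ with
\[
X\cap\Pi_t=\ell+\ell_t+\ell_{\iota(t)}.
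\]
The map $t\mapsto\Pi_t$ is the quotient $F\to F/\iota=\Delta\subset\PP^3$. The involution has $16$ fixed points, and $[\ell]$ is not one of them. Moreover $K_F=\cO_F(1)$ and $K_F^2=10$, the surface $F$ is regular, and $H^2(F,\ZZ)$ is torsion free.

Choose a fixed point $o$, with line $\ell_0$ and plane $\Pi_0$. Take coordinates $x,a,s,y_1,y_2,y_3$ such that
\[
\Pi_0=\{y=0\},\qquad\ell=\{s=y=0\},\qquad\ell_0=\{a=y=0\},
\]
and such that $X$ has equation $\Phi=sa^2+\sum y_iQ_i$. For $t$ near $o$, the line $\ell_t$ is given by
\begin{equation}\label{eq:line}
y_i=\eta_is\quad(i=1,2,3),\qquad a=z_1x+z_2s,
\end{equation}
where $\eta_i,z_1,z_2$ belong to the maximal ideal $\mathfrak m$ of $o$.

\begin{lemma}\label{lem:local}
We have $(\eta_1,\eta_2,\eta_3)=\mathfrak m^2$ and $(z_1,z_2)=\mathfrak m$. No surface $S_P$ with $P\in\Lambda_{\Pi_0}$ is singular all along $\ell_0$.
\end{lemma}

\begin{proof}
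The $\eta_i$ are affine coordinates on $\PP^3$ centred at the node of $\Delta=F/\iota$. Since $\iota$ acts by $-1$ on $T_oF$, they generate $\mathfrak m^2$. As $F$ is embedded in the Grassmannian of lines, the five functions generate $\mathfrak m$, and so do $z_1,z_2$ alone.

Substituting \eqref{eq:line} in $\Phi$ gives
\[
(z_1x+z_2s)^2+\sum\eta_i\,Q_i|_{\ell_0}\equiv0\pmod{\mathfrak m^3}.
\]
So the $Q_i|_{\ell_0}$ span $x^2,xs,s^2$, and are linearly independent. The last claim follows, since the singular points of $S_P$ on $\ell_0$ are the zeros of a nontrivial combination of them.
\end{proof}

Let $\tF$ be the blow-up of $F$ at $o$, and $\varepsilon$ a local equation of $E$. By the lemma we can write, near any point of $E$,
\begin{equation}\label{eq:blow}
\eta_i=\varepsilon^2\eta_i',\qquad z_1x+z_2s=\varepsilon w.
\end{equation}
Here the $\eta'_i$ have no common zero, and $w$ is a linear form in $x,s$ which is nonzero for every $t$. Sending $t\in E$ to the zero of $w$ on $\ell_0$ is an isomorphism $E\simeq\ell_0$.

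\subsection{Chains of three lines}
Let $C_0=\ell\cup\ell_0$, with ideal $(y_1,y_2,y_3,sa)$. Let $\cL\subset\tF\times X$ be the family of the lines $\ell_t$, and let
\[
\cC=(\tF\times C_0)\cup\cL
\]
be the scheme-theoretic union. Its general fibre is the chain $\ell_0\cup\ell\cup\ell_t$.

\begin{lemma}\label{lem:flat}
The family $\cC\to\tF$ is flat, with Hilbert polynomial $3n+1$. The induced map $\gamma$ to the Hilbert scheme is injective and unramified on $\tF\setminus E$.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to J\to\cO_\cC\to\cO_{\tF\times C_0}\to0,\qquad J=I_{C_0}\cdot\cO_\cL,
\]
so it suffices to prove that $J$ is flat over $\tF$.

Locally outside $E$, the forms $s,y_1,y_2,y_3$ restrict on $\Pi_t$ to multiples of one linear form defining $\ell$. One of the $y_i$ is a unit multiple, because $\Pi_t\neq\Pi_0$. Hence this linear form generates $J$. It is not identically zero on the integral variety $\cL$, so $J$ is invertible, and in particular flat.

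Near $E$, formulas \eqref{eq:line} and \eqref{eq:blow} give $J=\varepsilon s\cdot(\varepsilon,w)$. The ideal $(\varepsilon,w)$ is the cokernel of the Koszul map
\[
(w,-\varepsilon)\colon\cO_\cL(-1)\longrightarrow\cO_\cL\oplus\cO_\cL(-1).
\]
This map is injective on every fibre of $\cL\to\tF$. So its cokernel is flat over $\tF$, and so is $J$. The Hilbert polynomial is that of the general fibre.

The exact sequence above commutes with base change. Outside $E$, the family $\cL$ is the scheme-theoretic support of $J$, so it can be recovered from $\cC$ after any base change. Since $F$ is embedded in the variety of lines, the last assertion follows.
\end{proof}

\begin{prop}\label{prop:fibres}
The map $\gamma$ takes values in $M_3$, and $f=u\circ\gamma$ satisfies $\tau\circ f=f\circ\iota$. As schemes, $f^{-1}(j(X))=E$, and $f$ maps $E$ isomorphically onto $j(\ell_0)$.
\end{prop}

\begin{proof}
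Let first $t\notin E$, and let $P_t$ be the span of $\Pi_0$ and $\Pi_t$. Choose linear forms $r_0$ and $r$ on $P_t$ defining these two planes, with $r|_{\Pi_0}=s$. Choose linear forms $b,c$ defining $\ell_t,\ell_{\iota(t)}$ in $\Pi_t$, with $\Phi|_{\Pi_t}=r_0bc$. The cubic $\Phi-ra^2-r_0bc$ vanishes on both planes. So for some linear form $d$ we have
\begin{equation}\label{eq:A}
\Phi|_{P_t}=ra^2+r_0bc-rr_0d=\det A,\qquad
A=\begin{pmatrix}0&r&b\\ r_0&0&a\\ a&c&d\end{pmatrix}.
\end{equation}
The minors of the first two rows generate the ideal $(rr_0,\,ra,\,r_0b)$. It has codimension two, so it defines an aCM generalised twisted cubic. These curves form a flat family over $\tF\setminus E$ whose general member is the chain $\ell_0\cup\ell\cup\ell_t$. They are therefore the fibres $C_t$ of $\cC$.

It follows that $\gamma$ maps $\tF$ to $M_3$, and that $f(t)\notin j(X)$ for $t\notin E$. The minors of the first two columns of $A$ generate $(rr_0,\,ra,\,r_0c)$, which is the ideal of $C_{\iota(t)}$. Since $\tau$ is the transposition, $f$ is equivariant.

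Near $E$, the spaces $P_t$ extend to the family parametrised by $y_i=\eta_i'r_0$, with coordinates $x,a,s,r_0$. There $\Pi_t$ has equation $r_0-\varepsilon^2s=0$, and $\ell_t$ is cut out on it by $a-\varepsilon w$. We have
\[
(r_0-\varepsilon^2s)a-r_0(a-\varepsilon w)=\varepsilon\theta,
\qquad\text{where }\theta=r_0w-\varepsilon sa.
\]
By flatness, the quadrics $r_0(r_0-\varepsilon^2s)$, $r_0(a-\varepsilon w)$ and $\theta$ vanish on $\cC$. For $t\in E$ the net of $C_t$ is thus $r_0\cdot\langle r_0,a,w\rangle$. By (Z1), $f(t)=j(p)$, where $p$ is the zero of $w$ on $\ell_0$. So $f$ maps $E$ isomorphically onto $j(\ell_0)$.

The scheme $u^{-1}(j(X))$ is a smooth divisor in $M_3$, so $f^{-1}(j(X))=\mu E$ for some $\mu\geq1$. Over this divisor all the quadrics of the nets have rank at most two. Hence the $3\times3$ minors of the matrix of $\theta$ are divisible by $\varepsilon^\mu$. At a general point of $E$ the forms $r_0,w,s,a$ are coordinates on $P_t$, and one of these minors is a nonzero constant times $\varepsilon$. Thus $\mu=1$.
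\end{proof}

\subsection{The embedding}

\begin{prop}\label{prop:emb}
The morphism $f\colon\tF\to Z(X)$ is a closed embedding.
\end{prop}

\begin{proof}
Since $f$ is proper, it is enough to show that each fibre $f^{-1}(f(t))$ is a single reduced point. For $t\in E$ this follows from Proposition~\ref{prop:fibres}.

Let $t\notin E$. We determine the curves $C_\xi$ in the system of $C_t$ which contain $C_0$. For the matrix \eqref{eq:A},
\[
\adj(A)\xi=\xi_1\begin{pmatrix}-ac\\ a^2-r_0d\\ r_0c\end{pmatrix}
+\xi_2\begin{pmatrix}bc-rd\\ -ab\\ ra\end{pmatrix}
+\xi_3\begin{pmatrix}ra\\ r_0b\\ -rr_0\end{pmatrix}.
\]
On $\ell_0=\{r_0=a=0\}$ the first entry is $\xi_2(bc-rd)$. The quadric $bc-rd$ is nonzero on $\ell_0$, since otherwise $S_{P_t}$ would be singular along $\ell_0$, against Lemma~\ref{lem:local}. So $C_\xi\supset\ell_0$ forces $\xi_2=0$. The second entry then restricts to $\xi_1a^2$ on $\ell=\{r_0=r=0\}$, so $C_\xi\supset\ell$ forces $\xi_1=0$.

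These conditions are linear in $\xi$. Hence the subscheme of $M_3$ of curves containing $C_0$ meets $u^{-1}(f(t))$ only in the reduced point $[C_t]$. As $\gamma$ factors through this subscheme, $f^{-1}(f(t))=\gamma^{-1}(\gamma(t))$. This scheme avoids $E$, so it is a reduced point by Lemma~\ref{lem:flat}.
\end{proof}

\begin{prop}\label{prop:section}
The surface $f(\tF)$ is an irreducible component of the section of $Z(X)$ by $\Lambda_{\Pi_0}$. Its points over a general $P\in\Lambda_{\Pi_0}$ are the six aCM systems which are Cartier at neither node of $S_P$. Moreover $f^*h=\cO_F(1)\otimes\cO(-E)$.
\end{prop}

\begin{proof}
The morphism $t\mapsto P_t$ from $\tF$ to $\Lambda_{\Pi_0}$ is induced by the projection of $\Delta$ from its node. By Lemma~\ref{lem:local} it is given by $\cO_F(1)\otimes\cO(-2E)$, so it has degree $10-4=6$. The formula for $f^*h$ follows from \eqref{eq:h} and Proposition~\ref{prop:fibres}.

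By Lemma~\ref{lem:plane}(b), the general fibre of $\rho$ over $\Lambda_{\Pi_0}$ is finite. So every component of the section which dominates $\Lambda_{\Pi_0}$ is a surface, and $f(\tF)$ is one of them. Finally, for general $t$ the curve $C_t$ coincides with $\ell_0$ near both nodes, because $\ell_t\cap\Pi_0\subset\ell$. A smooth curve through a node is not Cartier there.
\end{proof}

\begin{proof}[End of the proof of Main Theorem A]
Only (2) remains. As cycles, $[\cC]=[\cL]+[\tF\times C_0]$, and the second term acts as zero on $H^4(X,\ZZ)$. So the isometry (Z5), followed by $f^*$, is the map $H^4(X,\ZZ)_{pr}\to H^2(F,\ZZ)\subset H^2(\tF,\ZZ)$ induced by the universal line. By \cite[Theorem 0.2]{Hu}, this map is an isomorphism of Hodge structures onto $H^2(F,\ZZ)^-_{pr}$, which multiplies the intersection form by $-2$.
\end{proof}

\section{The necessity of the blow-up}\label{sec:B}

\subsection{Invariant line bundles}
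We use the Noether--Lefschetz theorem of Ravindra and Srinivas \cite{RS} in the following form. Let $T$ be a normal projective threefold with rational singularities, and $L$ a very ample line bundle such that $\omega_T\otimes L$ is globally generated. Then a very general member of $|L|$ has the same divisor class group as $T$.

\begin{lemma}\label{lem:NL}
If $(X,\ell)$ is very general, every $\iota$-invariant line bundle on $F$ is a power of $\cO_F(1)$.
\end{lemma}

\begin{proof}
The quintic $\Delta$ is the determinant of a matrix
\[
\begin{pmatrix}l_1&l_2&q_1\\ l_2&l_3&q_2\\ q_1&q_2&c\end{pmatrix}
\]
of very general forms $l_i,q_i,c$ of degrees $1,2,3$ on $\PP^3$ \cite[\S3.3.1]{BFK}. Replace $c$ by a new variable $v$ of weight $3$. The determinant then defines a threefold
\[
T=\{v\delta=\nu\}\subset\PP(1,1,1,1,3),
\]
where $\delta=l_1l_3-l_2^2$ and $\nu=l_3q_1^2-2l_2q_1q_2+l_1q_2^2$. The surface $\Delta$ is a very general member of the very ample system $|\cO_T(3)|$.

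Every singular point of the punctured affine cone over $T$ is a double point whose quadratic part has rank three. On the $v$-axis this holds because $\delta$ has rank three. Elsewhere it holds because, by Bertini, the matrix is transverse to the rank stratification. So the punctured cone is normal with rational singularities, and so is its quotient $T$. By adjunction $\omega_T(3)=\cO_T(1)$, which is generated by the four variables of weight one. Hence $\Cl(\Delta)\simeq\Cl(T)$.

The open set $T\setminus\{\delta=0\}\simeq\PP^3\setminus\{\delta=0\}$ has finite class group. Its complement in $T$ is the cone over the curve $\{\delta=\nu=0\}$. Identify the quadric cone $\{\delta=0\}$ with $\PP(1,1,2)$ by $(l_1,l_2,l_3)=(\lambda^2,\lambda\mu,\mu^2)$. Then $\nu=(\mu q_1-\lambda q_2)^2$, and $\mu q_1-\lambda q_2$ is a general form of degree five. So the curve is irreducible, and $\Cl(\Delta)$ has rank one.

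An invariant line bundle on $F$ is therefore a rational multiple of $K_F$. The Picard group of $F$ embeds in the lattice $H^2(F,\ZZ)$, in which $K_F$ is primitive because $K_F^2=10$.
\end{proof}

\subsection{Sections of LLSvS eightfolds}
In this subsection $Y$ is any smooth cubic fourfold containing no plane. We suppose that $g\colon F\hookrightarrow Z(Y)$ is an admissible embedding with $g^*h=\cO_F(k)$.

\begin{lemma}\label{lem:base}
The pull-backs of the Pl\"ucker coordinates to $H^0(\cO_F(k))$ are either all invariant, or all anti-invariant. In the first case they have no base point. In the second case their base scheme consists of the $16$ fixed points, with reduced structure.
\end{lemma}

\begin{proof}
Since $\tau$ preserves $\rho$, every divisor of this linear system is invariant. So the sections lie in a single eigenspace. Their base scheme is $g^{-1}(j(Y))$. As $g$ is an equivariant embedding, it is contained in the fixed scheme of $\iota$, which consists of $16$ reduced points. Anti-invariant sections vanish at all these points. An invariant section vanishing at one of them vanishes there to order two, so in the invariant case there is no base point.
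\end{proof}

\begin{prop}\label{prop:linear}
The image of $\rho\circ g$ is not contained in a linear subspace of $\Gr(4,6)$.
\end{prop}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:iso}, the image lies in $\Lambda_\Pi$ for some plane $\Pi$. Put $\Gamma=Y\cap\Pi$, and let $e\in\{0,16\}$ be the number of base points. Blowing them up, we obtain a morphism $F^+\to Z'$. The pull-back of $\cO_{\Lambda_\Pi}(1)$ to $F^+$ has square
\[
N=10k^2-e\neq0.
\]
So $F^+\to\Lambda_\Pi$ is surjective of degree $N$, and either $N=10$ or $N\geq24$. For general $P\in\Lambda_\Pi$ we get $N$ distinct aCM systems on $S_P$, permuted transitively by monodromy. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $\Gamma$ is not reduced.}
Monodromy preserves the number of singular points at which a system is not Cartier. So $N\leq16$ by Lemma~\ref{lem:plane}, and therefore $N=10$.

Over a dense open subset of $\Lambda_\Pi$, the minimal resolutions of the surfaces $S_P$ form a smooth family. Its monodromy group is a subgroup of $W(E_6)$ acting transitively on a set of ten elements, so it contains an element of order five. This element permutes the $(-2)$-curves. There are two or four of them, so it fixes each one.

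By Sylow's theorem, all subgroups of order five of $W(E_6)$ are conjugate. In the standard basis $l,e_1,\dots,e_6$, one of them permutes $e_1,\dots,e_5$ cyclically, and it fixes only the roots $\pm(2l-\sum e_i)$. So an element of order five cannot fix two independent roots. This is a contradiction.

\smallskip\noindent\emph{Case 2: $\Gamma$ is reduced and $e=16$.}
The fixed points of $\iota$ map to $16$ distinct points $j(p_i)$. The $i$-th exceptional curve of $F^+$ maps into the fibre of $D$ over $p_i$, and onto a line of $\Lambda_\Pi$. By (Z1), all the three-spaces $P$ of this pencil satisfy $p_i\in P\subset T_{p_i}Y$. Their intersection is $\Pi$, so $p_i\in\Pi\subset T_{p_i}Y$. The reduced plane cubic $\Gamma$ thus has $16$ singular points, which is absurd.

\smallskip\noindent\emph{Case 3: $\Gamma$ is reduced and $e=0$.}
Now $V=u^{-1}(g(F))$ is a smooth connected projective variety, parametrising only aCM curves. For $C\in V$, lying on the cubic surface $S$, define a sheaf $\cG_C$ on $\Gamma$ by
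\[
0\to I_{C/S}\to I_{C/S}(1)\to\cG_C\to0,
\]
where the first map is multiplication by the equation of $\Pi$. These sheaves form a flat family over $V$, and \eqref{eq:res} gives
\begin{equation}\label{eq:acyclic}
H^0(\Gamma,\cG_C)=H^1(\Gamma,\cG_C)=0.
\end{equation}
When $S$ is smooth, $\cG_C$ is the line bundle $\cO_\Gamma(-\alpha)$, where $\alpha=C-H$ is the root of $C$. Its multidegree is constant on the open subset of $V$ where $S$ is smooth. As $g(F)$ is $\tau$-invariant and $\tau$ changes the sign of $\alpha$, this multidegree is zero.

We claim that all these line bundles are isomorphic. Let $L$ be a line bundle of multidegree zero on $\Gamma$. The inverse determinant of the cohomology of $\cG_C\otimes L$ is a line bundle on $V$, with a section vanishing exactly where $H^0(\cG_C\otimes L)\neq0$. Its first Chern class does not depend on $L$, since $\mathrm{Pic}^0(\Gamma)$ is connected. By \eqref{eq:acyclic} this class is zero. As $V$ is projective, the section vanishes either nowhere or everywhere.

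Take $L=\cG_{C_1}^{-1}$, for one curve $C_1\in V$ on a smooth surface. Then $H^0(\cG_C\otimes L)\neq0$ for all $C\in V$. On a connected reduced curve, a line bundle of multidegree zero with a nonzero section is trivial. This proves the claim.

On a general $S_P$ we have thus found $N\geq10$ roots, stable under change of sign, with the same restriction to $\Gamma$. There are no five pairwise orthogonal roots in $E_6$, because the roots orthogonal to a given one form an $A_5$. So two of our roots satisfy $\alpha\cdot\beta=-1$, and $\alpha-\beta$ is a root with trivial restriction to $\Gamma$. But every root of $S_P$ comes from an aCM twisted cubic, to which the vanishing \eqref{eq:acyclic} applies. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem B (1)]
By Lemma~\ref{lem:NL} we have $g^*h=\cO_F(k)$ for some $k$. Both $Z(Y)$ and $\Gr(4,6)$ are smooth of dimension eight. So every component of the section by a Schubert variety $\Sigma$ has dimension at least $\dim\Sigma$. If $g(F)$ is such a component, then $\dim\Sigma\leq2$. Schubert varieties of dimension at most two are linear spaces, and this contradicts Proposition~\ref{prop:linear}.

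Suppose now that $k=1$. Since $K_F^2=10$, there cannot be $16$ isolated base points. By Lemma~\ref{lem:base} the Pl\"ucker coordinates pull back to invariant sections of $\cO_F(1)$, that is, to linear forms on $\PP^3$. The Pl\"ucker relations among these forms are quadrics vanishing on the quintic $\Delta$, so they vanish identically. Hence $\rho\circ g$ takes values in a linear subspace of $\Gr(4,6)$, which contradicts Proposition~\ref{prop:linear} again.
\end{proof}

\subsection{Other \HK{} manifolds}
We reduce the second part to the first by a volume estimate. The use of Wirtinger's inequality on \HK{} manifolds goes back to Verbitsky \cite{Ve}.

\begin{proof}[Proof of Main Theorem B (2)]
Suppose that $H$ is ample on $M$ and $g^*H=\cO_F(1)$. Let $q$ be the Beauville--Bogomolov form. As $X$ is very general, the transcendental lattice $T(M)$ has rank $22$ and discriminant $3$, and its only Hodge endomorphisms are the integers. In particular $b_2(M)\geq23$, so $M$ is of type $K3^{[n]}$ or OG10.

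The map $g^*$ sends $T(M)$ into $H^2(F,\ZZ)^-_{pr}$, and it is nonzero by admissibility. By \cite[Theorem 0.2]{Hu}, there is thus an integer $m\neq0$ such that $(g^*x)^2=2m^2q(x)$ for all $x\in T(M)$.

Let $\omega_I,\omega_J,\omega_K$ be the K\"ahler forms of the \HK{} metric with $[\omega_I]=H$. Then $[\omega_J]\in T(M)\otimes\mathbb R$ and $q([\omega_J])=q(H)$. Wirtinger's inequality gives
\[
2m^2q(H)=\int_F\omega_J^2\leq2\,\mathrm{vol}(F)=\int_F\omega_I^2=10.
\]
Since $q$ is even, $q(H)\in\{2,4\}$.

Suppose that $M$ is of type $K3^{[n]}$. Then $H^2(M,\ZZ)$ is the orthogonal of a primitive vector of square $2n-2$ in the even unimodular lattice of signature $(4,20)$. In that lattice $T(M)^\perp$ is even and positive definite, of rank two and discriminant $3$, so it is $A_2$. The lattice $A_2$ does not represent $4$, and a primitive vector orthogonal to a root has square $6$. Hence $q(H)=2$ and $n=4$. Comparing discriminants, we get $H^2(M,\ZZ)=\ZZ H\oplus T(M)$.

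By (Z5), $H^2(M,\ZZ)$ is then Hodge isometric to $H^2(Z(X),\ZZ)$. As $n-1$ is prime, the Torelli theorem shows that $M$ and $Z(X)$ are birational \cite[\S9]{Ma}. They have Picard rank one, so they are isomorphic. The involution of $M$ acts as $-1$ on $T(M)$ and fixes $H$. It is therefore $\tau$, because automorphisms of manifolds of type $K3^{[n]}$ act faithfully on $H^2$ \cite{Be,HT}. This contradicts part (1).

Suppose that $M$ is of type OG10. Then $H^2(M,\ZZ)$ has discriminant $3$, and $\NS(M)$ has rank two. The index of $T(M)\oplus\NS(M)$ divides the discriminant of $T(M)$, so it is $1$ or $3$.

If the index is $3$, the discriminant group of $\NS(M)$ has order $9$. It contains a nondegenerate subgroup of order $3$, namely the one glued to $T(M)$, so it is $(\ZZ/3)^2$. Then $q$ is divisible by $3$ on $\NS(M)$, which is impossible since $q(H)\in\{2,4\}$.

If the index is $1$, then $\NS(M)$ is a hyperbolic plane. So $H$ is orthogonal to a divisor class of square $-2$ or $-4$ and divisibility $1$. Such classes are wall divisors by Mongardi and Onorati \cite{MO}, that is, they are orthogonal to no K\"ahler class. This contradicts the ampleness of $H$.
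\end{proof}

\section{20-nodal quartics on quadrics and their fundamental groups}\label{sec:pi1}

View $\QQ^3$ as the variety of isotropic planes in a symplectic vector space $V_4$, with tautological bundle $\cU$. By \cite[\S5.3.1]{BFK}, the conic bundles of type GM-21 are those given by quadratic forms on $\cE=\cU\oplus\cO(-1)$. We write such a form as
\[
\begin{pmatrix}\phi&a\\ a&c\end{pmatrix},\qquad
\phi\in\Sym^2V_4^\vee,\quad a\in H^0(\cU^\vee(1)),\quad c\in H^0(\cO(2)).
\]
Its determinant is $c\delta-\nu$, where $\delta=\det(\phi|_\cU)\in H^0(\cO(2))$, and $\nu\in H^0(\cO(4))$ depends only on $\phi$ and $a$.

Let $B^\circ=\QQ^3\setminus\{\delta=0\}$, and let $Q\subset\PP(V_4)$ be the quadric defined by $\phi$. Consider the \'etale double cover
\[
\widetilde B^\circ=\{(z,U)\in Q\times B^\circ:\ z\in\PP(U)\}\longrightarrow B^\circ.
\]

\begin{lemma}\label{lem:cover}
For general $\phi$, this is the universal cover of $B^\circ$.
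\end{lemma}

\begin{proof}
The isotropic lines through $z\in Q$ form a pencil in the plane $z^\perp$, and $B^\circ$ consists of the isotropic lines which are transverse to $Q$. The equality $z^\perp=T_zQ$ means that $z$ is an eigenvector of the endomorphism of $V_4$ relating $\phi$ to the symplectic form. For general $\phi$ this happens at finitely many points, over which the fibre of $\widetilde B^\circ\to Q$ is empty. At any other point exactly one line of the pencil is tangent to $Q$. So $\widetilde B^\circ$ is an affine line bundle over the complement of a finite set in $Q\simeq\PP^1\times\PP^1$. It is therefore simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
Fix general $\phi$ and $a$. On $B^\circ$ the quotient $\nu/\delta$ is a regular section of $\cO(2)$. Together with $H^0(\QQ^3,\cO(2))$, it embeds $B^\circ$ as a locally closed subvariety of a projective space. For general $c$, the surface
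\[
\Delta^\circ=\Delta\cap B^\circ=\{c=\nu/\delta\}
\]
is a general hyperplane section.

A general hyperplane section of a smooth connected quasi-projective threefold is connected, and the inclusion induces an isomorphism of fundamental groups \cite[Part II, \S5.1]{GM}. By Lemma~\ref{lem:cover}, the restriction of $\widetilde B^\circ$ to $\Delta^\circ$ is thus simply connected.

Over $U\in\Delta^\circ$ the conic is a pair of distinct lines, and they meet the line $\PP(U)$ at the two zeros of $\phi|_U$. So this restriction is the preimage $F^\circ$ of $\Delta^\circ$ in $F$. The nodal complete intersection $\Delta$ is irreducible and $F\to\Delta$ is finite, so $F^\circ$ is a dense open subset of the smooth surface $F$. Hence $\pi_1(F^\circ)\to\pi_1(F)$ is surjective, and $F$ is simply connected.

The quadratic forms on $\cE$ whose scheme of vertical lines is a smooth surface form a Zariski open subset of a vector space. By Ehresmann's theorem all these surfaces are diffeomorphic. By \cite[Main Theorem B and \S5.3.3]{BFK}, they include the discriminant double cover of a general fourfold of type K3-35.
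\end{proof}

\begin{remark}
This proof does not use the algebraic simple connectedness asserted in \cite{BFK}. That assertion is derived there from the inequality $3K_F^2<8(\chi(\cO_F)-2)$, which does not hold for $K_F^2=16$ and $\chi(\cO_F)=7$. Theorem~\ref{thm:pi1} shows that the assertion is nevertheless true.
\end{remark}

\section{Open problems}\label{sec:open}

Let $(X,\ell)$ be very general. The surface of Main Theorem A has degree $9$ in $Z(X)$. By Lemma~\ref{lem:NL} and Main Theorem B, an admissible embedding of the minimal surface $F$ in an LLSvS eightfold would have degree $10k^2$ with $k\geq2$, and its image would not be a component of a section by a Schubert variety. Our arguments do not rule this out.

\begin{prob}
Does a very general surface of type C-4 admit an admissible embedding, of any degree, in a \HK{} manifold?
\end{prob}

The surfaces of the family R-62 of \cite{BFK} come from cubic fourfolds containing a plane, to which the construction of \cite{LLSvS} does not apply.

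\begin{prob}
Extend Main Theorem A to the surfaces of type R-62.
\end{prob}

\end{document}
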